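\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[left=2.2cm,right=2.2cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=cyan]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\tn}{\overline\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\En}{\mathfrak E}
\newcommand{\Lip}{\mathscr L}
\newcommand{\K}{\mathscr K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
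\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\err}{\mathfrak R}
\newcommand{\bO}{\mathsf O}
\newcommand{\so}{\mathsf o}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}
\title[A Beale--Kato--Majda criterion for capillary MHD]{A Beale--Kato--Majda criterion without curvature assumptions for free-boundary ideal magnetohydrodynamics with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $H^3$ solutions of the three-dimensional incompressible free-boundary ideal MHD equations with surface tension, in bounded domains of arbitrary topology. We prove that the $H^3$ norms of the velocity and magnetic fields and the $H^2$ norm of the curvature stay bounded as long as the vorticity, the current, and the tangential gradients of the two fields on the free surface belong to $L^1_tL^\infty_x$. Nothing is assumed about the geometry of the evolving domain. The only singularity left is a self-intersection at which all these norms are bounded. This removes the curvature, the normal velocity and the second derivatives of the magnetic field from the criterion of Luo and Yang, and replaces its uniform bounds in time by a time integral. The result appears to be new also for the Euler equations. It rests on an energy inequality that is linear in the Lipschitz norms of the two fields, with constants depending only on the $C^1$ geometry of the fluid side of the boundary.
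\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A perfectly conducting incompressible drop with surface tension obeys
\begin{equation}\label{MHD}
\begin{cases}
D_tu+\nabla p=h\cdot\nabla h,\qquad D_th=h\cdot\nabla u,&\text{in }\Omega_t,\\
\dv u=\dv h=0,&\text{in }\Omega_t,\\
p=\kappa,\qquad h\cdot n=0,\qquad \mathscr V=u\cdot n,&\text{on }\Gamma_t=\partial\Omega_t.
\end{cases}
\end{equation}
Here $\Omega_t\subset\R^3$ is a bounded domain, $u$ is the velocity, $h$ is the magnetic field, $p$ is the total pressure, and $D_t=\partial_t+u\cdot\nabla$. The surface $\Gamma_t$ has outer normal $n$, normal speed $\mathscr V$, tangential gradient $\tn$, second fundamental form $A=\tn n$, and mean curvature $\kappa=\operatorname{tr}A$.

For this system, Luo and Yang \cite{LY} showed that a finite-time breakdown is either a self-intersection or is accompanied by the unboundedness of one of
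\begin{equation}\label{old}
\norm{\kappa}_{H^{1/2}}+\norm{\Gamma_t}_{H^{2+\eps}},\qquad
\norm{u\cdot n}_{H^2(\Gamma_t)},\qquad
\norm{\nabla u}_{L^\infty}+\norm{\nabla h}_{L^\infty}+\norm{\nabla^2h}_{L^2}.
\end{equation}
We show that none of the second-order quantities in \eqref{old} is needed. In particular, the curvature cannot blow up while the gradients of $u$ and $h$ are integrable in time.

\subsection{Historical works}
\subsubsection{Well-posedness}
Shatah and Zeng \cite{SZ1,SZ2} viewed the capillary Euler flow as Newton's law on volume-preserving maps, with the area as potential, and constructed solutions with $u\in H^3$ and $\Gamma_t\in H^4$. Liu and Xin \cite{LX} obtained MHD solutions in the same class for simply connected domains. Without surface tension, and under the Taylor sign condition, low-regularity theories are due to Ifrim, Pineau, Tataru and Taylor \cite{IPTT} and to Hao and Yang \cite{HY2}.

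\subsubsection{Blow-up criteria}
In the absence of a free boundary, it suffices to control the $L^1_tL^\infty_x$ norm of the vorticity \cite{BKM,Fer}, together with that of the current in the case of MHD \cite{CKS}. The criteria we know for capillary free surfaces all require, in addition, at least two derivatives of the surface or of its velocity.

For irrotational waves, de Poyferr\'e and Nguyen \cite{dPN} use H\"older norms of the surface of order above two. For the Euler equations in graph domains, C.~Luo and Zhou \cite{LZ} use the $C^3$ norms of the graph and of its time derivative. In general domains, Julin and La Manna \cite{JL} assume uniform bounds on the $C^{1,\gamma}$ norm of the surface, on $\norm{\nabla u}_{L^\infty}$ and on $\norm{u\cdot n}_{H^2}$. Hao, T.~Luo and Yang \cite{HLY} allow $\nabla u\in L^1_tL^\infty_x$, or $\curl u\in L^1_tL^\infty_x$ in simply connected domains, at the price of uniform bounds on $\norm{\kappa}_{H^{3/2}}$ and $\norm{u\cdot n}_{H^{5/2}}$. For \eqref{MHD}, the $H^6$ criterion of Hao and Yang \cite{HY} was followed by the $H^3$ criterion \eqref{old}.

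\subsection{Main results}
An \emph{$H^3$ solution} on $[0,T)$ is a solution of \eqref{MHD} in the class of \cite{LY}: $\Gamma_t$ is embedded for every $t<T$, and
\[
u,h\in C([0,T);H^3(\Omega_t)),\qquad \Gamma_t\in C([0,T);H^4).
\]
We denote the flow of $u$ by $X(t):\overline{\Omega_0}\to\overline{\Omega_t}$ and set
\begin{align*}
\En(t)&=e+\norm{u}_{H^3(\Omega_t)}^2+\norm{h}_{H^3(\Omega_t)}^2+\sum_{k\le2}\norm{\tn{}^kA}_{L^2(\Gamma_t)}^2,\\
\Lip(t)&=\norm{\nabla u}_{L^\infty(\Omega_t)}+\norm{\nabla h}_{L^\infty(\Omega_t)},\\
\K(t)&=\norm{\curl u}_{L^\infty(\Omega_t)}+\norm{\curl h}_{L^\infty(\Omega_t)}+\norm{\tn u}_{L^\infty(\Gamma_t)}+\norm{\tn h}_{L^\infty(\Gamma_t)}.
\end{align*}
Clearly $\K\le C\Lip$. Throughout, $\eps_0>0$ is a sufficiently small absolute constant.

\begin{definition}\label{flat}
Let $0<r\le1$. A bounded domain $\Omega$ with $C^2$ boundary $\Gamma$ is \emph{$r$-flat} if every point of $\Gamma$ is the origin of Cartesian coordinates $(x',x_3)$ with the following property. There is a function $\eta$ on $\{|x'|<r\}$, with $\eta(0)=0$ and $|\nabla\eta|\le\eps_0$, whose graph lies in $\Gamma$ and such that
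\[
U=\{|x'|<r,\ -r<x_3<\eta(x')\}\subset\Omega.
\]
\end{definition}
Nothing is required above the graph, so an $r$-flat domain may be arbitrarily close to a self-intersection.

\begin{theorem}[The a priori estimate]\label{thm1}
Consider an $H^3$ solution such that $\Omega_t$ is $r$-flat for all $t\in[0,T)$. Then
\begin{equation}\label{apriori}
\En(t)\le C_0\exp\Big(C\int_0^t\Lip(s)\,ds\Big),\qquad 0\le t<T.
\end{equation}
The constant $C$ depends only on $r$, $|\Omega_0|$ and the conserved energy $\frac12\int_{\Omega_t}(|u|^2+|h|^2)+|\Gamma_t|$. The constant $C_0$ depends in addition on $\En(0)$.
\end{theorem}
The proof gives the same bound for $\norm{D_t^2u}_{L^2}^2$, $\norm{D_t^2h}_{L^2}^2$ and $\norm{D_tp}_{H^1}^2$. The a priori assumptions of \cite[Theorem 1.1]{LY} imply both $r$-flatness and a bound on $\Lip$. Our main result has no geometric hypothesis at all.

\begin{theorem}[Finite-time blow-up]\label{thm2}
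Consider an $H^3$ solution on $[0,T)$ with $T<\infty$. Exactly one of the following holds.
\begin{enumerate}[label={\rm(\arabic*)}]
\item $\int_0^T\K(t)\,dt=\infty$.
\item The domains $\Omega_t$ are $r$-flat for a fixed $r>0$, $\sup_{t<T}\En(t)<\infty$, and $X(t)$ converges in $C^1(\overline{\Omega_0})$ to a map $X(T)$ with $\det\nabla X(T)=1$.
\end{enumerate}
\end{theorem}
In case (2), if $X(T)$ is not injective, the surface self-intersects at time $T$ with bounded norms. Such solutions are the subject of \cite[Theorem 1.3]{LY}. If $X(T)$ is injective, weak compactness gives a limit domain with embedded $H^4$ boundary and limit fields in $H^3$, that is, admissible initial data at time $T$. This is the conclusion from which the solution is continued in \cite{LY}. The restart itself requires a local existence theorem, such as \cite{SZ2} or \cite{LX}, and we do not prove one here.

Theorem \ref{thm2} contains the criterion \eqref{old} and, for $h=0$, \cite[Theorem 1.1]{HLY}.

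\begin{remark}[Sharpness]
The integral of $\K$ is invariant under the capillary scaling $(u,h)\mapsto\lambda^{1/2}(u,h)(\lambda^{3/2}t,\lambda x)$. Luo and Yang \cite{LY2} constructed irrotational capillary flows with $h=0$ in which a tubular cavity collapses, $\norm{\kappa}_{L^2}\to\infty$, and $(T-t)\Lip(t)$ has a finite limit. Hence in Theorem \ref{thm2} the boundary part of $\K$ cannot be omitted, and $L^1(0,T)$ cannot be replaced by weak $L^1(0,T)$.
\end{remark}

If the surface is known to be slightly better than $C^1$, only normal components matter. We write $(\tn v)^\top n$ for the tangent vector with components $n_j\tn_iv^j$.

\begin{theorem}\label{thm3}
Consider an $H^3$ solution on $[0,T)$ with $T<\infty$. Suppose that $\Omega_t$ is $r$-flat for all $t<T$, with graph functions uniformly bounded in $C^{1,\gamma}$ for some $\gamma\in(0,1)$. If
\[
\int_0^T\Big(\norm{\curl u}_{L^\infty}+\norm{\curl h}_{L^\infty}+\norm{(\tn u)^\top n}_{L^\infty(\Gamma_t)}+\norm{(\tn h)^\top n}_{L^\infty(\Gamma_t)}\Big)dt<\infty,
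\]
then alternative {\rm(2)} of Theorem \ref{thm2} holds.
\end{theorem}
We have $(\tn u)^\top n=\tn(u\cdot n)-Au$ and $(\tn h)^\top n=-Ah$. If $A$ is bounded, the usual $W^{1,4}$ div-curl estimate bounds $u$ and $h$ in $L^\infty$, and the two boundary terms can be replaced by $\norm{\tn(u\cdot n)}_{L^\infty}$. This contains the vorticity criterion \cite[Theorem 1.2]{HLY}, without simple connectedness.

\subsection{Strategy of the proof}
As in \cite{JL,HY,LY}, the principal part of the energy comes from two material derivatives of the equations. We differentiate the variational form of \eqref{MHD}, in the spirit of \cite{SZ1}, and move every total derivative into the energy. All the remaining terms but one then contain an explicit factor $\nabla u$.

Since only $C^1$ control of the surface is available, every estimate has to respect the scaling. We add to the energy several lower-order integrals that scale like it, and this reduces most terms to H\"older's inequality. Elliptic estimates that are balanced between the unknown and the surface play a similar role in \cite{IPTT}.

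The exceptional term is $\int D_tp\,\nabla D_tu\star\nabla D_tu$. By duality we move the derivative contained in $D_tp|_{\Gamma_t}$ onto the other factors. The result is estimated by square functions and a Carleson-type bound, a method that goes back to Fefferman--Stein \cite{FS} and Dahlberg \cite{Dah}. Finally, a weighted identity shows that no layer of fluid can collapse while $\K$ is integrable.

\step{Structure of the paper.} Section \ref{sec2} collects estimates that are uniform on $r$-flat domains. Section \ref{sec3} computes the time derivative of the energy. Section \ref{sec4} proves the reverse energy inequality and the three theorems.

\section{Uniform estimates on flat domains}\label{sec2}
\subsection{Identities and regularity in time}
We often omit the time variable. Integrals without a stated domain are over $\Omega$. The symbol $S\star T$ denotes a sum of contractions with constant coefficients, which on $\Gamma$ may also involve $n$. Put
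\[
\partial_h=h\cdot\nabla,\qquad W=D_tu,\qquad Z=D_t^2u,\qquad q=D_tp,\qquad \xi=(\tn u)^\top n.
\]
Since $D_t$ commutes with $\partial_h$,
\begin{equation}\label{WZ}
W=-\nabla p+\partial_hh,\qquad Z=-\nabla q+(\nabla u)^\top\nabla p+\partial_h^2u.
\end{equation}
On $\Gamma$ we have the standard formulas (see \cite{SZ1})
\begin{equation}\label{geo}
D_tA=-\tn\xi+A\star\tn u,\qquad q=-\dv_\Gamma\xi-A:\tn u=-n\cdot\Delta_\Gamma u-2A:\tn u.
\end{equation}

Let $\cA_k[\phi_1,\dots,\phi_k]$ and $J_k[\phi_1,\dots,\phi_k]$ be the derivatives $\partial_{s_1}\cdots\partial_{s_k}$, at $s=0$, of the area of $(\mathrm{id}+\sum s_i\phi_i)(\Gamma)$ and of $\det(I+\sum s_i\nabla\phi_i)$, respectively. Thus $J_1[\phi]=\dv\phi$, $J_2[\phi,\psi]=\dv\phi\dv\psi-\partial_i\phi^j\partial_j\psi^i$, and $J_4=0$. Moreover,
\begin{equation}\label{null}
|\cA_k[\phi_1,\dots,\phi_k]|\le C\int_\Gamma\prod_i|\tn\phi_i|,\qquad
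J_k[\phi_1,\dots,\phi_k]=\dv(\phi_1\star\nabla\phi_2\star\dots\star\nabla\phi_k).
\end{equation}
The derivative of $\cA_k$ or $J_k$ along the flow is obtained by applying $D_t$ to each argument and adding $\cA_{k+1}[u,\dots]$ or $J_{k+1}[u,\dots]$. In particular,
\begin{equation}\label{G}
\dv W=-J_2[u,u],\qquad G:=\dv Z=-3J_2[u,W]-J_3[u,u,u].
\end{equation}

We also need divergence forms in which the undifferentiated velocity does not appear. Define vector fields $\alpha=(\alpha^{ij})$ by
\begin{equation}\label{alpha}
D_t\alpha^{ij}+(\nabla u)^\top\alpha^{ij}=W^i\nabla u^j-W^j\nabla u^i,\qquad \alpha^{ij}|_{t=0}=u^i\nabla u^j.
\end{equation}
After pulling one-forms back by $X$, this reads $\partial_t\alpha^{ij}=\partial_tu^i\,du^j-\partial_tu^j\,du^i$. Hence $d\alpha^{ij}=du^i\wedge du^j$, that is, $\curl\alpha^{ij}=\nabla u^i\times\nabla u^j$. As $\det\nabla u=\dv(\alpha^{12}\times\nabla u^3)$, we obtain
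\begin{equation}\label{divform}
J_2[u,u]=\dv(\ell\alpha),\qquad G=\dv\beta,\qquad \beta=W\star\nabla u+\alpha\star\nabla u,
\end{equation}
where $\ell$ is a constant linear map.

If $N$ is a Lipschitz extension of $n$ and $Y,F\in H^1(\Omega)$, the divergence theorem applied to $(Y\cdot N)F-(N\times Y)\times F$ gives
\begin{equation}\label{green}
\int_\Gamma Y\cdot F=\int F\cdot\big[\nabla(Y\cdot N)-\curl(N\times Y)\big]+(Y\cdot N)\dv F+(N\times Y)\cdot\curl F.
\end{equation}
Let $\mathbb H=L^2(\Omega_0)\times H^{-1/2}(\Gamma_0)$. A field is regarded as an element of $\mathbb H$ together with its trace.

\begin{lemma}\label{reg}
On each compact time interval, and after composition with $X$,
\[
p\in L^\infty_tH^{5/2}\cap W^{1,\infty}_tH^1,\qquad W\in L^\infty_tH^{3/2}\cap W^{1,\infty}_t\mathbb H.
\]
Moreover, \eqref{green} holds with $F=Z$ for almost every $t$.
\end{lemma}
\begin{proof}
The flow belongs to $C^1_tH^3(\Omega_0)$. The pressure solves $\Delta p=J_2[u,u]-J_2[h,h]$ with boundary datum $\kappa\in H^2(\Gamma)$. Hence $p\in H^{5/2}$ and $W\in H^{3/2}\subset W^{1,3}$.

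Pull this Dirichlet problem back to $\Omega_0$. Its coefficients, source and boundary datum are Lipschitz in $t$ with values in $L^\infty$, $L^2$ and $H^{1/2}(\Gamma_0)$, respectively. Hence $q\in L^\infty_tH^1$, and $Z\in L^\infty_tL^2$ by \eqref{WZ}.

Next, $\dv W=-J_2[u,u]$ and $\curl W=\curl\partial_hh$ are Lipschitz in $t$ with values in $L^2$. So the difference quotients of $W$ along the flow are bounded in $L^2$, together with their divergence and curl. By \eqref{green} their traces are bounded in $H^{-1/2}$, and \eqref{green} passes to the weak limit.
\end{proof}

\subsection{Local coordinates}
From now until the end of Section \ref{pf1}, $\Omega$ is $r$-flat. The constants in $\lesssim$ depend on the same quantities as $C$ in Theorem \ref{thm1}. In an expression $C\eps_0$, the constant $C$ is absolute.

Take a maximal $r/100$-separated subset of $\Gamma$ for the path metric of $\overline\Omega$. By comparing volumes, it has at most $C|\Omega|r^{-3}$ points. The corresponding patches $U_l$, and a comparable number of interior balls, carry a partition of unity $\zeta_l$ on $\overline\Omega$ with derivatives $\lesssim1$. On a boundary patch, $\zeta_l$ is supported in $\{|x|<r/8\}$. In particular, the area of $\Gamma$ and the diameter of $\Omega$ are $\lesssim1$. Each patch has a uniformly bounded Stein extension operator \cite{Stein}, so the Sobolev and Gagliardo--Nirenberg inequalities hold with constants $\lesssim1$.

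On a boundary patch, cut $\eta$ off outside $\{|x'|\le r/2\}$, which keeps $|\nabla\eta|\le C\eps_0$. With a smooth compactly supported mollifier $\varphi$, put
\[
\widetilde\eta(y)=\int_{\R^2}\varphi(w')\eta(y'+y_3w')\,dw',\qquad \Phi(y)=(y',y_3+\widetilde\eta(y)),\qquad y_3\le0.
\]
Then $|\nabla\Phi-I|\le C\eps_0$, and $\Phi$ maps the lower half-space onto the region below the graph. On $\{|x|<r/4\}$ the distance $\rho$ to $\Gamma$ is comparable to $|y_3|$. On interior patches, $\Phi$ is the identity.

We write $F_l=(\zeta_lF)\circ\Phi_l$, with vectors expressed in the Cartesian frame of the patch. The indices $a,b$ range over $\{1,2\}$, and $\nabla'$, $\Delta'$ act in $y'$. Let $N=\sum_l\zeta_ln_l$, summed over the boundary patches, where $n_l$ is the upward unit normal to the level sets of $y_3$. Then $|N|\le1$, and $N=n$ on $\Gamma$.

\begin{lemma}\label{dir}
Let $\psi\in H^1_0(\Omega)$ solve $\Delta\psi=\dv F$. Then $\norm{\psi}_{W^{1,s}}\lesssim\norm{F}_{L^s}$ for $s\in\{7/5,7/2\}$. If $\Delta\psi\in L^{3/2}$, then
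\[
\norm{\nabla^2\psi}_{L^{7/6}}\lesssim\norm{\Delta\psi}_{L^{7/6}}+\sum_l\big\|(1+|\nabla^2\Phi_l|)(|\psi|+|\nabla\psi|)\circ\Phi_l\big\|_{L^{7/6}(\operatorname{supp}\zeta_l\circ\Phi_l)}.
\]
\end{lemma}
\begin{proof}
The left sides are finite whenever the right sides are, because $\Gamma$ is $C^2$. In the variable $y$, the equation for $\psi_l$ has principal coefficients within $C\eps_0$ of the identity. Reflect $\psi_l$ oddly, apply the Calder\'on--Zygmund inequality for $\Delta$, and absorb the terms of size $C\eps_0$. In nondivergence form, this gives the last estimate. In divergence form with $s=7/2$, the cutoff errors are bounded by $\norm{F}_{L^{7/2}}+\norm{\psi}_{H^1}\lesssim\norm{F}_{L^{7/2}}$. The case $s=7/5$ follows by duality.
\end{proof}

\subsection{Weights}
Define the lower-order functional $\cS$ and the full functional $\cF$ by
\begin{align*}
\cS={}&1+\int\Big(|h|^{14}+|\nabla u|^{14/3}+|\nabla h|^{14/3}+|\alpha|^{7/2}+|\nabla^2\curl u|^2+|\nabla^2\curl h|^2\Big)+\int_\Gamma|A|^6,\\
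\cF={}&\cS+\norm{\nabla^3u}_{L^2}^2+\norm{\nabla^3h}_{L^2}^2+\norm{\tn{}^2A}_{L^2(\Gamma)}^2+\norm{Z}_{L^2}^2+\sum_l\norm{W_l}_{H^{3/2}}^2.
\end{align*}
The letter $\err$ denotes any nonnegative quantity $\lesssim\cS^\nu\cF^{1-\nu}$, for some absolute $\nu\in(0,1]$. For $0<w\le7$ we write
\[
f\in\bO(w)\ \text{ if }\int|f|^{7/w}\lesssim\cF,\qquad f\in\so(w)\ \text{ if }\int|f|^{7/w}\le\err,
\]
and we call $w$ the weight of $f$. The classes $\bO_\Gamma(w)$ and $\so_\Gamma(w)$ are defined in the same way on $\Gamma$, with exponent $6/w$. Bounded functions have weight $0$, and $f\in\Lip\bO(w)$ means $f/\Lip\in\bO(w)$. We use three rules.
\begin{enumerate}[label={\rm(R\arabic*)}]
\item Weights add under multiplication, and a product is in a class $\so$ as soon as one factor is. In particular, a product of total weight $7$ in $\Omega$, or $6$ on $\Gamma$, has integral $\lesssim\cF$.
\item If $w<w'$, then $\bO(w)\subset\so(w')$, and likewise on $\Gamma$.
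\item If $w<6$, $f\in\bO(w)$ and $\nabla f\in\bO(w+1)$, then $f\in\bO_\Gamma(w)$. If also $f\in\so(w)$, then $f\in\so_\Gamma(w)$. The same bounds hold for $f_l$ on every plane $y_3=\mathrm{const}$.
\end{enumerate}
The first two rules are H\"older's inequality. The third follows from $\int_\Gamma|f|^{6/w}\lesssim\int|f|^{6/w-1}(|f|+|\nabla f|)$.

\begin{lemma}\label{weights}
We have
\begin{gather*}
h\in\so(\tfrac12),\qquad u,\nabla u,\nabla h\in\so(\tfrac32),\qquad \nabla^2u,\nabla^2h\in\so(\tfrac52),\qquad \nabla^3u,\nabla^3h\in\bO(\tfrac72),\qquad\alpha\in\so(2),\\
A\in\so_\Gamma(1),\qquad\tn A\in\so_\Gamma(2),\qquad \nabla^2\Phi,\nabla N\in\so(1),\qquad\nabla^3\Phi,\nabla^2N\in\so(2),\qquad\nabla^4\Phi\in\bO(3).
\end{gather*}
In particular, $\En\lesssim\cF$.
\end{lemma}
\begin{proof}
The first line follows from the definitions, the conservation of energy, and the inequality $\norm{\nabla f}_{L^{14/5}}^2\lesssim\norm{f}_{L^{14/3}}\norm{f}_{H^2}$. Integration by parts on $\Gamma$ gives $\norm{\tn A}_{L^3}^2\le C\norm{A}_{L^6}\norm{\tn{}^2A}_{L^2}$. Hence $\nabla^2\eta\in\so_\Gamma(1)$, $\nabla^3\eta\in\so_\Gamma(2)$ and $\nabla^4\eta\in\bO_\Gamma(3)$.

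Let $m$ be the Hardy--Littlewood maximal function of $\nabla^{k+1}\eta$, where $1\le k\le3$. Placing the derivatives either on $\varphi$ or on $\eta$ gives $|\nabla^{k+1}\widetilde\eta(y)|\le C\min\{|y_3|^{-k},m(y')\}$. Therefore
\[
\int_{-\infty}^0|\nabla^{k+1}\widetilde\eta|^{7/k}\,dy_3\le Cm^{6/k}.
\]
The maximal theorem in $L^{6/k}$ completes the proof.
\end{proof}
We shall also use the Gagliardo--Nirenberg inequality in the form
\begin{equation}\label{GN}
\norm{\nabla^2u}_{L^4}^2+\norm{\nabla^2h}_{L^4}^2\lesssim\Lip\cF^{1/2}.
\end{equation}

\subsection{Estimates for the pressure}
Extend the boundary values of $p$ and $q$ to $\Omega$ by replacing $n$ with $N$ in $\kappa=\dv_\Gamma n$ and in \eqref{geo}. Call the extensions $p^\sharp$ and $q^\sharp$. By Lemma \ref{weights},
\begin{equation}\label{sharp}
p^\sharp\in\so(1),\quad\nabla p^\sharp\in\so(2),\quad |q^\sharp|\lesssim|\nabla^2u|+|\nabla N||\nabla u|,\quad q^\sharp\in\so(\tfrac52),\quad\nabla q^\sharp\in\bO(\tfrac72).
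\end{equation}
For $f\in\{p,q\}$ and $J=\dv F$ we have
\begin{equation}\label{split}
\int fJ=\int f^\sharp J-\int\nabla(f-f^\sharp)\cdot F.
\end{equation}

\begin{lemma}\label{press}
We have $\nabla p,W\in\so(2)$ and $\nabla W,\nabla^2p\in\so(3)$. The fields $\dv W$ and $\curl W$ are in $\so(3)$, and their gradients are in $\so(4)$. Moreover,
\begin{gather}
\nabla q+Z\in\so(\tfrac72),\qquad \dv Z,\curl Z\in\so(\tfrac92),\qquad W\in\so_\Gamma(2),\qquad \tn W\in\bO_\Gamma(3),\label{qZ}\\
\int_{\{\rho<\delta\}}|\nabla W|^2\lesssim\delta\cF\qquad\text{for all }\delta>0.\label{morrey}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{divform}, $\Delta(p-p^\sharp)=\dv(\ell\alpha+\partial_hh-\nabla p^\sharp)$, and the field in parentheses is in $\so(2)$. Lemma \ref{dir} gives $\nabla p\in\so(2)$, and so $W\in\so(2)$. The interpolation inequality
\[
\norm{\nabla W_l}_{L^{7/3}}\le C\norm{W_l}_{L^{7/2}}^{1/3}\norm{W_l}_{H^{3/2}}^{2/3}
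\]
gives $\nabla W\in\so(3)$, and then $\nabla^2p\in\so(3)$. The assertions on $\dv W=-J_2[u,u]$, on $\curl W=\curl\partial_hh$, on $Z$ and on the trace of $W$ follow by counting weights in \eqref{WZ} and \eqref{G}.

By the trace theorem, $\norm{\nabla'W_l}_{L^2}^2\lesssim\cF$ on every plane $y_3=\mathrm{const}$. The plane $y_3=0$ gives $\tn W\in\bO_\Gamma(3)$. By (R3), the same bound on planes holds for $W$, $\dv W$ and $\curl W$. The derivatives along a plane, the divergence and the curl determine the full gradient algebraically. Integration in $y_3$ gives \eqref{morrey}.
\end{proof}

\section{Time evolution of the auxiliary energy functional}\label{sec3}
Introduce the forms
\begin{align*}
\cB[\phi,\psi]&=\int\partial_h\phi\cdot\partial_h\psi+\cA_2[\phi,\psi]-\int pJ_2[\phi,\psi],&
\cC[\phi]&=\cA_3[u,u,\phi]-\int pJ_3[u,u,\phi],
\end{align*}
and the auxiliary energy
\begin{equation}\label{E0}
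\cE_0=\frac12\norm{Z}_{L^2}^2+\frac12\cB[W,W]+\cC[W]-\int qG.
\end{equation}

\begin{proposition}\label{evol}
The function $\cS$ is locally Lipschitz in time, and $\cE_0$ agrees almost everywhere with a locally Lipschitz function. For almost every $t$,
\[
|\cS'|+|\cE_0'|\lesssim\Lip\cF.
\]
\end{proposition}
\begin{proof}
\step{Step 1. Time evolution of $\cS$.}
We have $|D_th|\le\Lip|h|$ and, by \eqref{alpha}, $|D_t\alpha|\lesssim\Lip(|\alpha|+|W|)$. This handles the integrals of $|h|^{14}$ and $|\alpha|^{7/2}$. Both $D_t\nabla u=\nabla W+\nabla u\star\nabla u$ and $D_t\nabla h=\nabla\partial_hu+\nabla u\star\nabla h$ are in $\bO(3)$. So the two gradient terms contribute at most a constant times
\[
\Lip\int(|\nabla u|+|\nabla h|)^{8/3}(|D_t\nabla u|+|D_t\nabla h|)\lesssim\Lip\cF.
\]
By \eqref{geo} and an integration by parts,
\[
\Big|\frac d{dt}\int_\Gamma|A|^6\Big|\lesssim\Lip\int_\Gamma\big(|A|^4|\tn A|+|A|^6\big)\lesssim\Lip\cF.
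\]
Finally, with $v=(u,h)$,
\[
(D_t\mp\partial_h)\nabla^2\curl(u\pm h)=\nabla v\star\nabla^3v+\nabla^2v\star\nabla^2v.
\]
By \eqref{GN}, the right side has $L^2$ norm $\lesssim\Lip\cF^{1/2}$. The Lipschitz fields $u\mp h$ are divergence-free and transport $\Omega_t$. Integration along their flows bounds the derivative of the last two interior terms of $\cS$.

\step{Step 2. The energy identity.}
We claim that, in the sense of distributions in time,
\begin{equation}\label{identity}
\cE_0'=\frac52\cA_3[u,W,W]+\cA_4[u,u,u,W]-\frac52\int pJ_3[u,W,W]+5\int qJ_3[u,u,W]+5I_1+\frac52I_2,
\end{equation}
where $I_1=\int qJ_2[u,Z]$ is understood as in \eqref{Ddot} below, and $I_2=\int qJ_2[W,W]$. Since the solution is only $H^3$, we justify the computation in full.

Compose all functions with $X$ and denote time derivatives by dots. Let $\mathbb V$ be the space of $\phi\in W^{1,3}(\Omega_0)$ with trace in $H^1(\Gamma_0)$. By Lemma \ref{reg}, $W\in L^\infty_t\mathbb V$, and the forms $\cB$ and $\cC$ on $\mathbb V$ are Lipschitz in $t$. For $f\in H^1$ put
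\begin{align}
\langle f,\cD\phi\rangle&=\int fJ_1[\phi]=-\int\nabla f\cdot\phi+\int_\Gamma f\,n\cdot\phi,\notag\\
\langle f,\dot\cD\phi\rangle&=\int fJ_2[u,\phi]=\int\nabla f\cdot(\phi\cdot\nabla u)-\int_\Gamma f\,n\cdot(\phi\cdot\nabla u).\label{Ddot}
\end{align}
The last expressions make sense for $\phi\in\mathbb H$. As $X\in C^1_tH^3$, the map $\cD:\mathbb H\to(H^1)^*$ is $C^1$ in $t$. In addition, $\dot\cD:\mathbb V\to(H^1)^*$ is Lipschitz in $t$. Differentiating $\cD W=-J_2[u,u]$ gives $\cD Z=G$. Also, $G=-3\dot\cD W-J_3[u,u,u]$ is Lipschitz with values in $(H^1)^*$, and
\begin{equation}\label{Gdot}
\dot G=-3\dot\cD Z-3J_2[W,W]-6J_3[u,u,W].
\end{equation}

The weak form of the momentum equation is
\[
\int(W\cdot\phi+h\cdot\partial_h\phi)+\cA_1[\phi]=\langle p,\cD\phi\rangle,\qquad\phi\in\mathbb V.
\]
One time derivative gives $Z+\cB u=\cD^*q$ in $\mathbb V^*$. Since $\dot\cB u=\cC-\dot\cD^*q$, a second derivative gives
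\begin{equation}\label{twice}
\dot Z+\cB W+\cC=\dot\cD^*q+\frac d{dt}(\cD^*q)
\end{equation}
as $\mathbb V^*$-valued distributions.

Let the subscript $\eps$ denote mollification in time. We use Friedrichs' lemma: if $\Lambda(t)$ is a Lipschitz family of bounded operators between reflexive spaces and $f\in L^2_t$, then $(\Lambda f)_\eps-\Lambda f_\eps\to0$ in $H^1_{t,\mathrm{loc}}$. Indeed, these commutators are uniformly bounded, and the convergence is clear for $f$ smooth in time.

Mollify \eqref{twice} and test it with $Z_\eps=\dot W_\eps\in\mathbb V$. By Friedrichs' lemma for $\cB$, the left side converges in distributions to
\[
\frac d{dt}\Big(\frac12\norm{Z}_{L^2}^2+\frac12\cB[W,W]+\cC[W]\Big)-\frac12\dot\cB[W,W]-\dot\cC[W].
\]
The first term on the right converges to $I_1=\langle q,\dot\cD Z\rangle$, because $Z\in L^\infty_t\mathbb H$. By Friedrichs' lemma for $\cD^*$, the second term has the same limit as
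\[
\langle q_\eps,\dot\cD Z_\eps\rangle+\langle\dot q_\eps,\cD Z_\eps\rangle.
\]
By the same lemma for $\cD$, we have $\cD Z_\eps\to G$ in $H^1_{t,\mathrm{loc}}(H^1)^*$. So this limit is $I_1+\frac d{dt}\langle q,G\rangle-\langle q,\dot G\rangle$. Therefore
\[
\cE_0'=\tfrac12\dot\cB[W,W]+\dot\cC[W]+2I_1-\langle q,\dot G\rangle.
\]
The claim \eqref{identity} follows from \eqref{Gdot} and
\begin{align*}
\dot\cB[W,W]&=\cA_3[u,W,W]-\int pJ_3[u,W,W]-I_2,\\
\dot\cC[W]&=2\cA_3[u,W,W]+\cA_4[u,u,u,W]-2\int pJ_3[u,W,W]-\int qJ_3[u,u,W].
\end{align*}

\step{Step 3. The first four terms.}
By \eqref{null}, the two area terms are $\lesssim\Lip\int_\Gamma(|\tn W|^2+|\nabla u|^2|\tn W|)\lesssim\Lip\cF$. Next, $J_3[u,W,W]\in\Lip\bO(6)$ is the divergence of $W\star\nabla u\star\nabla W\in\Lip\bO(5)$. Likewise, $J_3[u,u,W]\in\Lip\bO(\frac92)$ is the divergence of $W\star\nabla u\star\nabla u\in\Lip\bO(\frac72)$. By \eqref{split}, \eqref{sharp} and Lemma \ref{press}, the third and fourth terms of \eqref{identity} are $\lesssim\Lip\cF$.

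\step{Step 4. Estimate of $I_1$.}
By \eqref{Ddot},
\[
I_1=\int\nabla q\cdot(Z\cdot\nabla u)-\int_\Gamma Y\cdot Z,\qquad Y=q^\sharp(\nabla u)^\top N.
\]
The first integral is $\lesssim\Lip\cF$. By \eqref{sharp} and \eqref{GN}, $Y\in\Lip\bO(\frac52)$ and $\nabla Y\in\Lip\bO(\frac72)$. Hence \eqref{green} and \eqref{qZ} bound the second integral by a constant times
\[
\int|Z|\big(|\nabla Y|+|\nabla N||Y|\big)+|Y|\big(|\dv Z|+|\curl Z|\big)\lesssim\Lip\cF.
\]

\step{Step 5. Reduction of $I_2$.}
Put $g=J_2[W,W]\in\bO(6)$, and let $\psi\in W^{2,3/2}\cap H^1_0$ solve $\Delta\psi=g$. Since $g=\dv(W\star\nabla W)$, Lemma \ref{dir} and (R3) give
\begin{equation}\label{psi}
\psi,\nabla\psi\in\bO(5),\qquad\nabla^2\psi\in\bO(6),\qquad\nabla\psi\in\bO_\Gamma(5).
\end{equation}
By Green's formula, $I_2=-\int\nabla q\cdot\nabla\psi+\int_\Gamma q\,\partial_n\psi$. Using \eqref{WZ}, \eqref{divform} and $h\cdot n=0$, we find
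\[
-\int\nabla q\cdot\nabla\psi=\int\big(\beta-(\nabla u)^\top\nabla p\big)\cdot\nabla\psi+\int\partial_hu\cdot\partial_h\nabla\psi.
\]
This is $\lesssim\Lip\cF$, because $\beta$ and $(\nabla u)^\top\nabla p$ are in $\Lip\bO(2)$ and $|h|^2\in\bO(1)$. In the boundary integral we insert \eqref{geo}. The term containing $A:\tn u$ is $\lesssim\Lip\cF$. It remains to estimate $\int_\Gamma\dv_\Gamma\xi\,\partial_n\psi$.

We may assume $\Lip>0$. For a boundary patch $l$ and $a\in\{1,2\}$, let $\tau=\zeta_l(\partial_a\Phi_l)\circ\Phi_l^{-1}$. Let $\Xi\in H^2(\Omega)$ be the harmonic function whose boundary value is the $a$-th Cartesian component of $\xi/\Lip$ in the frame of the patch. Since $\xi$ is tangent, $\xi=\Lip\sum_{l,a}\Xi\tau$ on $\Gamma$. By the maximum principle and Lemma \ref{weights},
\begin{equation}\label{Xi}
|\Xi|\le1,\qquad\rho|\nabla\Xi|\lesssim1,\qquad|\tau|\lesssim1,\qquad\nabla\tau\in\bO(1),\qquad\nabla^2\tau\in\bO(2).
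\end{equation}
It suffices to prove
\begin{equation}\label{goal}
\Big|\int_\Gamma\dv_\Gamma(\Xi\tau)\,\partial_n\psi\Big|\lesssim\cF.
\end{equation}

Let $\sigma=\dv(\Xi\tau)\in H^1(\Omega)$. On $\Gamma$ we have $\sigma=\dv_\Gamma(\Xi\tau)+\Xi\,n\cdot\partial_n\tau$, and the last term contributes $\lesssim\cF$ by \eqref{psi}. Furthermore,
\[
\int_\Gamma\sigma\,\partial_n\psi=\int\sigma g+\int\nabla\sigma\cdot\nabla\psi.
\]
As $\Xi$ is harmonic and $\psi$ vanishes on $\Gamma$,
\begin{align*}
\int\nabla\sigma\cdot\nabla\psi&=\int\big(\Xi\Delta\tau+2\partial_m\Xi\,\partial_m\tau\big)\cdot\nabla\psi\\
&=-\int\Xi\big(\Delta\tau\cdot\nabla\psi+2\partial_m\tau\cdot\nabla\partial_m\psi\big)+2\int_\Gamma\Xi\,\partial_n\tau\cdot\nabla\psi.
\end{align*}
By \eqref{psi} and \eqref{Xi}, this is $\lesssim\cF$. So is $\int\Xi\,g\dv\tau$. Thus \eqref{goal} reduces to
\begin{equation}\label{goal2}
\Big|\int(\tau\cdot\nabla\Xi)\,g\Big|\lesssim\cF.
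\end{equation}

\step{Step 6. Proof of \eqref{goal2}.}
In the coordinates $y$, the integral is $\int\partial_a\widehat\Xi\,\widehat g\,dy$, where $\widehat\Xi=\Xi\circ\Phi_l$ and $\widehat g=g_l\det\nabla\Phi_l$. Fix a smooth convex function $\theta$ with $\theta(s)=0$ for $s\le1$ and $\theta'(s)=1$ for $s\ge2$. Let $\chi$ be a nonnegative cutoff on the patch, equal to $1$ on $\operatorname{supp}\zeta_l$ and supported in $\{|x|<r/4\}$. For small $\delta>0$ put $\vartheta=\chi\,\delta\,\theta(-y_3/\delta)$. This function has compact support in $U_l$, and
\begin{equation}\label{theta}
0\le\vartheta\lesssim\rho,\qquad|\nabla\vartheta|\lesssim1,\qquad|\Delta\vartheta|\lesssim1+|\nabla^2\Phi_l|+\delta^{-1}\mathbf 1_{\{\rho\lesssim\delta\}}.
\end{equation}
Integrating by parts in $y_3$ and then in $y_a$, we obtain
\begin{equation}\label{parts}
\int\theta'(-y_3/\delta)\,\partial_a\widehat\Xi\,\widehat g\,dy=\int\vartheta\big(\partial_a\widehat\Xi\,\partial_3\widehat g-\partial_3\widehat\Xi\,\partial_a\widehat g\big)\,dy.
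\end{equation}
Since $\nabla\Xi\in L^6$ and $g\in L^{3/2}$, the left side converges to the integral in \eqref{goal2} as $\delta\to0$. We bound the right side uniformly in $\delta$.

Extend $\dv W$ and $\curl W$ from $U_l$ to compactly supported fields $f_1,f_2$ on $\R^3$ by Stein's operator. Set
\[
v_1=\nabla\Delta^{-1}(\nabla f_1-\curl f_2),\qquad v_2=\nabla W-v_1.
\]
Then $v_2$ is harmonic in $U_l$. By Lemma \ref{press} and the Calder\'on--Zygmund inequality, $v_1,v_2\in\bO(3)$ and $\nabla v_1\in\bO(4)$ on $U_l$. By (R3) and \eqref{morrey}, both $v_1$ and $v_2$ satisfy \eqref{morrey} on $\operatorname{supp}\chi$. Hence \eqref{theta} gives
\begin{equation}\label{Lap}
\int|\Delta\vartheta|\big(|v_1|^2+|v_2|^2\big)\lesssim\cF.
\end{equation}

Since $\Xi$ and $v_2$ are harmonic and $|\Xi|\le1$,
\[
\Delta\big((9+\Xi^2)|v_2|^2\big)\ge2|\nabla\Xi|^2|v_2|^2-8|\nabla\Xi||v_2||\nabla v_2|+18|\nabla v_2|^2\ge|\nabla\Xi|^2|v_2|^2+|\nabla v_2|^2.
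\]
Multiplying by $\vartheta$, integrating by parts twice, and using \eqref{Lap}, we get
\begin{equation}\label{c2}
\int\vartheta\big(|\nabla\Xi|^2|v_2|^2+|\nabla v_2|^2\big)\lesssim\cF.
\end{equation}
For $v_1$, the identity $2|\nabla\Xi|^2=\Delta\Xi^2$ and the bound $\vartheta|\nabla\Xi|\lesssim1$ give
\begin{align}
2\int\vartheta|\nabla\Xi|^2|v_1|^2&=-\int\vartheta\,\nabla|v_1|^2\cdot\nabla\Xi^2+\int\Xi^2\dv\big(|v_1|^2\nabla\vartheta\big)\notag\\
&\lesssim\int\big(|v_1||\nabla v_1|+|\Delta\vartheta||v_1|^2\big)\lesssim\cF.\label{c1}
\end{align}
Now $|\nabla\widehat g|\lesssim(1+|\nabla^2\Phi_l|)|\nabla W|^2+|\nabla W|(|\nabla v_1|+|\nabla v_2|)$. So the right side of \eqref{parts} is bounded by a constant times
\[
\int_{\operatorname{supp}\chi}\Big((1+|\nabla^2\Phi_l|)|\nabla W|^2+|\nabla W||\nabla v_1|\Big)+\Big(\int\vartheta|\nabla\Xi|^2|\nabla W|^2\Big)^{1/2}\Big(\int\vartheta|\nabla v_2|^2\Big)^{1/2}.
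\]
By (R1), \eqref{c2} and \eqref{c1}, this is $\lesssim\cF$. This proves \eqref{goal2}, and hence $|I_2|\lesssim\Lip\cF$. Since $\Lip\cF$ is locally bounded in time, the proposition follows.
\end{proof}

\section{The a priori estimates and blow-up}\label{sec4}
\subsection{The reverse energy inequality}
\begin{proposition}\label{reverse}
There is a constant $C_1\lesssim1$ such that $\cE=\cE_0+C_1\cS$ satisfies $\cF\lesssim\cE\lesssim\cF$ for almost every $t$.
\end{proposition}
\begin{proof}
\step{Step 1. The principal part.}
Let $P=\norm{Z}_{L^2}^2+\norm{(\tn W)^\top n}_{L^2(\Gamma)}^2$. We show that
\begin{equation}\label{P}
|\cE_0-\tfrac12P|\le\err.
\end{equation}
The second variation of the area is
\[
\cA_2[W,W]=\int_\Gamma|(\tn W)^\top n|^2+\int_\Gamma\big(\tn_iW^i\,\tn_jW^j-\tn_iW^j\,\tn_jW^i\big).
\]
Integrate by parts in the last integral, using $[\tn_i,\tn_j]=A\star\tn$. It is then bounded by $C\int_\Gamma|A||W||\tn W|\le\err$. Counting weights gives $\norm{\partial_hW}_{L^2}^2+|\cA_3[u,u,W]|\le\err$.

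Both $J_2[W,W]$ and $J_3[u,u,W]$ are in $\so(6)$ and are divergences of fields in $\so(5)$. Also $G\in\so(\frac92)$ and $\beta\in\so(\frac72)$. By \eqref{split}, the three integrals in \eqref{E0} that contain $p$ or $q$ are bounded by $\err$. This proves \eqref{P}.

We next prove that
\begin{equation}\label{FP}
\cF\lesssim P+\err.
\end{equation}
Together with \eqref{P}, $P\lesssim\cF$ and Young's inequality, this gives the proposition.

We use the classical div-curl estimate (see, for example, \cite{CS}). If $F$ is supported in the unit ball of the closed lower half-space and $s\in\{\frac32,3\}$, then
\begin{equation}\label{hodge}
\norm{F}_{H^s}\le C\big(\norm{\dv F}_{H^{s-1}}+\norm{\curl F}_{H^{s-1}}+\norm{F^3}_{H^{s-1/2}(\R^2)}+\norm{F}_{L^2}\big).
\end{equation}
On interior patches the same estimate holds without the boundary term. For any field $v$, the chain rule gives
\begin{equation}\label{chain}
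\dv v_l=\dv(\zeta_lv)\circ\Phi_l+M\star\nabla v_l,\qquad\curl v_l=\curl(\zeta_lv)\circ\Phi_l+M\star\nabla v_l,
\end{equation}
where $M=\nabla\widetilde\eta/(1+\partial_3\widetilde\eta)$. Thus $|M|\le C\eps_0$, $\nabla M\in\so(1)$ and $\nabla^2M\in\so(2)$.

\step{Step 2. Estimate of $W$.}
By Lemma \ref{press} and the inequality $\norm{f}_{H^{1/2}}^2\le C\norm{f}_{L^{7/3}}\norm{f}_{W^{1,7/4}}$, the first terms on the right in \eqref{chain}, with $v=W$, have $H^{1/2}$ norm at most $\err^{1/2}$. The Kato--Ponce inequality \cite{GO} and interpolation give
\[
\norm{M\star\nabla W_l}_{H^{1/2}}\le C\norm{M}_{L^\infty}\norm{\nabla W_l}_{H^{1/2}}+C\norm{M}_{L^\infty}^{1/2}\norm{\nabla M}_{L^7}^{1/2}\norm{\nabla W_l}_{L^{7/3}}\le C\eps_0\norm{W_l}_{H^{3/2}}+\err^{1/2}.
\]
On $y_3=0$ we have $|n-e_3|\le C\eps_0$, so that
\[
|\nabla'W_l^3|\le C|(\tn W)^\top n|+C\eps_0|\nabla'W_l|+C|\nabla\zeta_l||W|.
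\]
By the trace theorem, $\norm{W_l^3}_{H^1(\R^2)}\le CP^{1/2}+C\eps_0\norm{W_l}_{H^{3/2}}+\err^{1/2}$. We absorb the terms with $C\eps_0$ in \eqref{hodge} and obtain
\begin{equation}\label{Wbound}
\sum_l\norm{W_l}_{H^{3/2}}^2+\norm{\tn W}_{L^2(\Gamma)}^2\lesssim P+\err.
\end{equation}

\step{Step 3. Estimate of the curvature.}
The vector $\tn\kappa=\tn p$ is the tangential part of $\partial_hh-W$. Since $\nabla\partial_hh\in\so_\Gamma(3)$ by (R3), we get $\norm{\tn{}^2\kappa}_{L^2}^2\lesssim P+\err$ from \eqref{Wbound}. Simons' identity and Bochner's formula give
\[
\Delta_\Gamma A=\tn{}^2\kappa+A\star\tn A+A\star A\star A,\qquad
\int_\Gamma|\tn{}^2A|^2\le\int_\Gamma|\Delta_\Gamma A|^2+C\int_\Gamma|A|^2|\tn A|^2.
\]
Hence $\norm{\tn{}^2A}_{L^2}^2\lesssim P+\err$.

\step{Step 4. Estimates of $u$ and $h$.}
Let $v\in\{u,h\}$. Since $\nabla^2\curl v\in\so(\frac72)$, Lemma \ref{weights} and \eqref{chain} give
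\[
\norm{\dv v_l}_{H^2}+\norm{\curl v_l}_{H^2}\le C\eps_0\norm{v_l}_{H^3}+\err^{1/2}.
\]
Moreover, $\nabla^3v_l$ controls $\zeta_l\nabla^3v$ up to terms in $\so(\frac72)$. So only the boundary term in \eqref{hodge} remains.

For $h$, tangency means that $h_l^3=h_l^a\partial_a\widetilde\eta$ on $y_3=0$. Therefore
\[
\norm{h_l^3}_{H^{5/2}(\R^2)}\le C\norm{h_l^a\partial_a\widetilde\eta}_{H^3}\le C\eps_0\norm{h_l}_{H^3}+\err^{1/2}.
\]
Here the term with the most derivatives on the surface is $h_l\star\nabla^4\widetilde\eta\in\so(\frac72)$.

For $u$, write the last expression in \eqref{geo} in graph coordinates, and extend its coefficients by replacing $\eta$ with $\widetilde\eta$. We find that on $y_3=0$
\[
\Delta'u_l^3=-q_l+M'\star\nabla^2u_l+R,
\]
where $|M'|\le C\eps_0$, $\nabla M'\in\so(1)$, $R\in\so(\frac52)$ and $\nabla R\in\so(\frac72)$. By the trace theorem,
\[
\norm{u_l^3}_{H^{5/2}(\R^2)}\le C\norm{q_l}_{H^1}+C\eps_0\norm{u_l}_{H^3}+\err^{1/2}.
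\]
Finally, \eqref{qZ} and $q=q^\sharp\in\so_\Gamma(\frac52)$ give
\[
\norm{q}_{H^1}^2\lesssim\norm{\nabla q}_{L^2}^2+\norm{q}_{L^2(\Gamma)}^2\lesssim P+\err.
\]
Absorbing in \eqref{hodge} as before, we get $\norm{\nabla^3u}_{L^2}^2+\norm{\nabla^3h}_{L^2}^2\lesssim P+\err$. This proves \eqref{FP}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{pf1}
The functional $\cE$ does not depend on the choice of patches. Propositions \ref{evol} and \ref{reverse} give
\[
|\cE'|\le C\Lip\cE.
\]
The elliptic estimates used in Lemma \ref{reg} bound $\norm{p}_{H^{5/2}}$ and $\norm{q}_{H^1}$ in terms of $r$, $|\Omega_0|$ and $\En$. Together with the initial condition in \eqref{alpha}, they bound $\cE(0+)$ in terms of $r$, $|\Omega_0|$ and $\En(0)$. Since $\En\lesssim\cE$, Gronwall's inequality gives \eqref{apriori} for almost every $t$. By continuity it holds for every $t$. \qed

\subsection{Persistence of flatness}
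\begin{proposition}\label{thick}
If $T<\infty$ and $\int_0^T\K\,dt<\infty$, there is $r'>0$ such that $\Omega_t$ is $r'$-flat for all $t<T$.
\end{proposition}
\begin{proof}
In this proof, the constants in $\lesssim$ may depend on the solution but not on $t$, while $C$ is absolute. On $\Gamma_t$, the normal derivative of $u$ is determined by $\tn u$, $\curl u$ and $\dv u=0$. Thus $|\nabla u|\le C\K$ there.

\step{Step 1. Sheets.}
For a vector $e$ tangent to $\Gamma_0$ we have $\partial_t\partial_eX=(\tn u)\partial_eX$. Hence the differentials of $X(t)|_{\Gamma_0}$ are uniformly nondegenerate and converge uniformly as $t\to T$. In particular, they are equicontinuous. Fix a small absolute constant $\eps\le\eps_0$. There are $r,\lambda,c>0$, independent of $t$, with the following properties.
\begin{enumerate}[label={\rm(S\arabic*)}]
\item Through each $x\in\Gamma_t$ passes a sheet $\Sigma_x\subset\Gamma_t$, which is a graph of slope at most $\eps$ over the disc of radius $r$ in the tangent plane at $x$.
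\item If $y,\bar y\in\Gamma_0$ and $|y-\bar y|\le2\lambda$, then $X(t,\bar y)\in\Sigma_{X(t,y)}$ and $|X(t,y)-X(t,\bar y)|\ge c|y-\bar y|$.
\end{enumerate}

We also have
\begin{equation}\label{H1}
\norm{\nabla u}_{L^2(\Omega_t)}\lesssim\K.
\end{equation}
Indeed, $|\nabla u|^2=|\curl u|^2+\dv(u\cdot\nabla u)$. For a constant vector $u_*$, the field $u_*\cdot\nabla u$ is a curl, so it has zero flux through each component of $\Gamma_t$. On each component we may therefore replace $u\cdot\nabla u$ by $(u-u_*)\cdot\nabla u$, with $|u-u_*|\lesssim\K$. This gives \eqref{H1}.

\step{Step 2. The thinnest layer.}
Let $d(t)$ be the least length of a path in $\overline{\Omega_t}$ that joins two points $X(t,y_\pm)$ with $y_\pm\in\Gamma_0$ and $|y_+-y_-|\ge\lambda$. The function $d$ is positive and locally Lipschitz on $[0,T)$. We claim that
\begin{equation}\label{dprime}
|d'|\lesssim\K d\qquad\text{almost everywhere on }\{d<\min(c\lambda/2,\eps r)\}.
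\end{equation}

At such a time, take a minimizing path, with endpoints $x_\pm$. By (S2), $|y_+-y_-|>2\lambda$. The path meets $\Gamma_t$ only at its endpoints, since otherwise one of its two parts would be admissible and shorter. So it is a segment, and by minimality it is normal to $\Gamma_t$ at both ends. Choose coordinates with $x_+=0$ and $x_-=(0,0,-d)$. The sheets through $x_\pm$ are graphs $\eta_\pm$ over $\{|x'|<r\}$. They are disjoint, because $\Gamma_t$ is embedded.

The region $V=\{|x'|<r/4,\ \eta_-<x_3<\eta_+\}$ is contained in $\Omega_t$. Otherwise it would contain a point of $\Gamma_t$. The part of radius $r/2$ of the sheet through that point would be trapped between $\eta_-$ and $\eta_+$. It would then be nearly horizontal and would cross the open segment, which is impossible.

Put
\[
s=|x'|+\frac d\eps,\qquad m(x')=\Big(\int_{\eta_-}^{\eta_+}|\nabla u|^2dx_3\Big)^{1/2},\qquad I=\int_{|x'|<r/4}s^{-4}m^2\,dx',\qquad v=u-u(x_+).
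\]
Then $\eta_+-\eta_-\le2\eps s$. Moving first along the upper sheet and then vertically, we find
\begin{equation}\label{fibre}
|v|\le C\big(\K s+(\eps s)^{1/2}m\big)\qquad\text{in }\overline V.
\end{equation}
Multiply $|\nabla u|^2=|\curl u|^2+\dv(v\cdot\nabla u)$ by $s^{-4}-(r/4+d/\eps)^{-4}$, which vanishes on the lateral side of $V$, and integrate over $V$. Using \eqref{fibre}, the bound $|\nabla u|\le C\K$ on the sheets, and \eqref{H1}, we get
\[
I\le C\eps I+C\int\big(\K^2s^{-3}+\K s^{-7/2}m\big)dx'+Cr^{-4}\norm{\nabla u}_{L^2(\Omega_t)}^2.
\]
Since $\int s^{-3}dx'\le C/d$ and $\eps$ is small, the Cauchy--Schwarz inequality gives $I\lesssim\K^2/d$.

Consequently $\int_{|x'|<d}m^2\lesssim\K^2d^3$, and $m^2\lesssim\K^2d$ at some point with $|x'|<d$. Apply \eqref{fibre} at the bottom of this fibre, and then move along the lower sheet to $x_-$. We obtain
\[
|u(x_+)-u(x_-)|\lesssim\K d.
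\]
The length of the segment transported by the flow bounds $d$ from above at all nearby times, with equality at time $t$. So $d'=e_3\cdot(u(x_+)-u(x_-))$ wherever $d$ is differentiable. This proves \eqref{dprime}.

\step{Step 3. Conclusion.}
By \eqref{dprime}, $d_*=\inf_{t<T}d(t)>0$. Let $r'$ be a small multiple of $\min(r,d_*,1)$. For $x\in\Gamma_t$, consider the region $U$ of size $r'$ on the fluid side of $\Sigma_x$, as in Definition \ref{flat}. If $U\not\subset\Omega_t$, then some point of $\Gamma_t\cap U$ is joined to $x$ by a path in $\overline{\Omega_t}$ of length at most $Cr'<d_*$. By the definition of $d$ and (S2), this point lies on $\Sigma_x$, which is disjoint from $U$. This contradiction shows that $\Omega_t$ is $r'$-flat.
\end{proof}

\subsection{Proofs of Theorems \ref{thm2} and \ref{thm3}}
We need two logarithmic inequalities of the type introduced in \cite{BKM}.

\begin{lemma}\label{log}
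Let $\Omega$ be $r$-flat and let $v\in H^3(\Omega)$ be divergence-free. With constants depending only on $r$ and $|\Omega|$,
\begin{equation}\label{log1}
\norm{\nabla v}_{L^\infty(\Omega)}\lesssim1+\norm{\nabla v}_{L^\infty(\Gamma)}+\norm{\curl v}_{L^\infty}\log(e+\norm{v}_{H^3}).
\end{equation}
If the graph functions are bounded in $C^{1,\gamma}$, then, with constants depending also on $\gamma$ and on this bound,
\begin{equation}\label{log2}
\norm{\nabla v}_{L^\infty(\Omega)}\lesssim1+\norm{v}_{L^2}+\big(\norm{\curl v}_{L^\infty}+\norm{(\tn v)^\top n}_{L^\infty(\Gamma)}\big)\log(e+\norm{v}_{H^3}).
\end{equation}
\end{lemma}
\begin{proof}
On each patch, $\norm{\nabla v}_{C^{1/2}}\lesssim\norm{v}_{H^3}$. Take $\delta=\frac r{100}(e+\norm{v}_{H^3})^{-2}$. On $\{\rho\le\delta\}$ we then have $|\nabla v|\lesssim1+\norm{\nabla v}_{L^\infty(\Gamma)}$.

Let $w=\curl(-\Delta)^{-1}(\mathbf 1_\Omega\curl v)$. Splitting the singular integral at radius $\delta$ gives
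\[
|\nabla w|\lesssim1+\norm{\curl v}_{L^\infty}\log(e+\norm{v}_{H^3})\qquad\text{on }\{\rho\ge\delta\}.
\]
The field $v-w$ is harmonic in $\Omega$. The maximum principle for $\nabla(v-w)$ on $\{\rho\ge\delta\}$ proves \eqref{log1}.

For \eqref{log2}, fix a point of $\Gamma$ and choose coordinates centred there with $\nabla\eta(0)=0$. For a small $\lambda>0$ and a standard cutoff $\chi$ supported in the unit ball, put $F(y)=\chi(y/\lambda)\,v(y',y_3+\eta(y'))$. Set
\[
k=\norm{\curl v}_{L^\infty}+\norm{(\tn v)^\top n}_{L^\infty(\Gamma)},\qquad\Lambda=\norm{\nabla v}_{L^\infty}+\lambda^{-1-\gamma}\norm{v}_{L^\infty}.
\]
Then $|\dv F|+|\curl F|\lesssim k+|y|^\gamma\Lambda$ in the half-space, and $|\nabla'F^3|\lesssim k+|y|^\gamma\Lambda$ on its boundary.

Write $F=F_0+\nabla\phi$, where $\phi$ is the single layer potential with $\partial_3\phi=F^3$ on $y_3=0$. The field $F_0$ is tangent to this plane, so after reflection it is given by the Biot--Savart law. Each second derivative of $\phi$ is a sum of first derivatives of single layer potentials of $\nabla'F^3$, because $\partial_3^2\phi=-\Delta'\phi$.

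Now take $\delta=\frac\lambda{100}(e+\norm{v}_{H^3})^{-2}$, and average $\nabla F$ against a bump of mass one supported in the ball of radius $\delta$ about $(0,0,-2\delta)$. The average is bounded by a constant times
\[
\int\frac{|\dv F|+|\curl F|}{(|y|+\delta)^3}\,dy+\int\frac{|\nabla'F^3|}{(|y'|+\delta)^2}\,dy'\lesssim k\log\frac\lambda\delta+\lambda^\gamma\Lambda.
\]
It differs from $\nabla v(0)$ by at most a constant times $1+\lambda^\gamma\Lambda$. Hence
\[
\norm{\nabla v}_{L^\infty(\Gamma)}\lesssim1+k\log(e+\norm{v}_{H^3})+\lambda^\gamma\norm{\nabla v}_{L^\infty}+\lambda^{-1}\norm{v}_{L^\infty}.
\]
Insert this in \eqref{log1} and fix $\lambda$ small. The inequality $\norm{v}_{L^\infty}\lesssim\norm{v}_{L^2}+\norm{v}_{L^2}^{2/5}\norm{\nabla v}_{L^\infty}^{3/5}$ then gives \eqref{log2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If (2) holds, the Sobolev inequality on the patches bounds $\Lip$, and so (1) fails.

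Conversely, suppose that $\int_0^T\K\,dt<\infty$. By Proposition \ref{thick}, the domains are $r$-flat for a fixed $r$. On $\Gamma_t$ we have $|\nabla u|+|\nabla h|\le C\K$, so \eqref{log1} gives $\Lip\lesssim(1+\K)\log\En$. By Theorem \ref{thm1},
\[
\log\En(t)\le\log C_0+C\int_0^t(1+\K(s))\log\En(s)\,ds.
\]
Gronwall's inequality bounds $\En$ on $[0,T)$. Then $u$ and $\nabla u$ are bounded, so $X$ and $\nabla X$ converge uniformly as $t\to T$. The identity $\det\nabla X=1$ passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Flatness is assumed, and the $L^2$ norms of $u$ and $h$ are bounded by the conserved energy. The preceding argument applies with \eqref{log2} in place of \eqref{log1}.
\end{proof}

\end{document}
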